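\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assum}{Assumption}
\newtheorem{con}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Quantile Selection Models and Wage Gap Decompositions\\ without an Exclusion Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
I show that the quantile selection model can be identified with neither an excluded instrument nor a parametric copula. For linear and for nonparametrically additive outcome equations with a single-index first stage, I give a necessary and sufficient condition: identification fails only when, over some range of ranks, all heterogeneity in the outcome equation runs through the participation index. In an otherwise nonparametric model, the vanishing of any one partial derivative of the structural quantile function, such as one interaction, generically replaces the exclusion restriction. The data then reveal exactly what an ideal instrument would reveal. This is the structural quantile function up to a relabeling of the ranks, and the whole model if the copula is analytic. I derive the sharp identified set for the decomposition of a wage gap, and a $\sqrt n$-consistent estimator of the linear model that leaves the copula unspecified.
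\end{abstract}

\section{Introduction}\label{sec:intro}

Wages are observed only for those who work. How much of the gender wage gap, and of its decline, is due to changes in who works is therefore a long-standing question \citep{BGIM,MR}. The quantile selection model of \citet{AB} makes it possible to address it over the whole distribution. \citet{MW} applied this model to the United States, and \citet{PF} built on it a decomposition of the gap into endowments, coefficients, selection and participation components.

However, these analyses need a variable that shifts participation and has no effect on wages. The usual candidate is the number of young children. Its exclusion is debatable, and \citet{PF} points to its weakness for men as a likely cause of the instability of his estimates. Doing without it appears costly. In the distribution-free version of the model of \citet{Heckman}, the coefficients are only set identified in the absence of an instrument \citep{HH20}. Since the quantile model has a whole curve of coefficients and an unknown copula, one would expect it to fare worse.

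This paper shows that the opposite is true. I maintain that the copula of the unobservables does not vary with the covariates, as in the baseline specification of \citet{PF}, and I leave its shape free. There are four contributions.

First, I characterize identification in linear and in nonparametrically additive models with a single-index first stage (Theorem~\ref{thm:exact} and its corollaries). The structural quantile curves are identified unless some interval of them differ from one another only by functions of the participation index. The constant coefficients of the classical model belong to this exceptional case.

Second, I show that the exclusion restriction is the simplest member of a large family of identifying restrictions (Theorems~\ref{thm:order} and~\ref{thm:deriv}). Exclusion says that a first derivative of the structural quantile function is zero. With at least two continuous covariates, a zero derivative \emph{of any order} generically identifies the curves, provided that participation responds to one of the covariates involved. For example, it is enough that two covariates do not interact, or that one of them enters linearly, with everything else nonparametric. The same result identifies triangular models with a continuous endogenous regressor and no instrument.

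Third, I derive the sharp identified set (Theorem~\ref{thm:set}). It is the one that would be obtained with an instrument able to move every individual over the whole range of the propensity score. This gives sharp bounds on the four components of the decomposition, and point identification under the analyticity assumption of \citet{AB}.

Fourth, I propose an estimator of the linear model that needs no instrument and no copula family, and I prove that it is $\sqrt n$-consistent and asymptotically Gaussian uniformly over quantiles (Theorem~\ref{thm:asym}).

The reason behind these results is as follows. Individuals with the same propensity score are selected in the same way. Among them, each observed conditional quantile is a piece of a structural quantile curve of unknown rank. The problem is to decide which pieces, observed at different propensity scores, belong to the same curve. With constant coefficients all the pieces are parallel and cannot be told apart. With heterogeneous effects they have different shapes, and only the correct assembly is compatible with the outcome equation.

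The closest results without instruments concern conditional means. \citet{EJL}, \citet{PZ}, \citet{PWZZ} and \citet{KL} obtain point identification from a propensity score that is nonlinear in the regressors of the outcome equation. This route is closed when the first stage is a probit or another single index in those regressors. For that case \citet{HH20} give bounds, which \citet{HH24} extend to heterogeneous parameters and heteroskedasticity. \citet{DM} and \citet{DMZ} instead restrict selection in the tail of the outcome. The results below need no nonlinearity in the first stage and no tail restriction. The distribution regression model of \citet{CFL} relies on an instrument, and \citet{FVV} observe an intensity of participation.

Several ingredients have precedents. \citet{PF} remarks, without a formal result, that covariates can be a source of identifying variation when the copula is homogeneous. Comparing individuals with equal propensity scores goes back to \citet{AP}. \citet{KV} and \citet{Lewbel} use heteroskedasticity to identify linear triangular systems, and \citet{DHS} relax exclusion in nonseparable ones through a local irrelevance condition. \citet{Torgovitsky} and \citet{DF} match ranks across values of an instrument. \citet{EHN} show that additivity generically identifies hedonic models without exclusion restrictions.

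Section~\ref{sec:model} sets up the model. Section~\ref{sec:id} contains the identification theorems, and Section~\ref{sec:decom} draws their consequences for decompositions. Section~\ref{sec:est} deals with estimation, and Section~\ref{sec:conc} concludes. All proofs are in the appendices.

\section{The Model}\label{sec:model}

I work with one group until Section~\ref{sec:decom}. The researcher observes $(Y,S,X)$, where
\begin{align}
Y&=g(X,U)\,S,\label{eq:y}\\
S&=\ind\left(\pi(X)-V>0\right).\label{eq:s}
\end{align}
Here $Y^*=g(X,U)$ is the potential wage, $g$ is the structural quantile function (SQF), $S$ indicates participation, and $\pi$ is the propensity score. The same covariates appear in both equations.

\begin{assum}\label{a:x}
$X$ takes values in $\cX\subseteq\R^{d_x}$, and every nonempty relatively open subset of $\cX$ has positive probability. The function $\pi:\cX\to(0,1)$ is continuous, and $\cP=\pi(\cX)$ is a nondegenerate interval.
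\end{assum}
\begin{assum}\label{a:c}
$(U,V)$ is independent of $X$. Its distribution function is a copula $C$ that gives positive probability to every open rectangle in $(0,1)^2$.
\end{assum}
\begin{assum}\label{a:g}
$g$ is continuous on $\cX\times(0,1)$ and strictly increasing in $u$. For every $u$, $g(\cdot,u)$ belongs to a known linear space $\cF$ of continuous functions on $\cX$ that contains the constants.
\end{assum}

These assumptions are maintained throughout, and a pair $(g,C)$ that satisfies them is called a structure. The function $\pi$ is identified directly. The uniform marginals are a normalization, so the substance of Assumption~\ref{a:c} is that the copula does not vary with $X$. It may vary freely with further covariates, since the analysis can be carried out conditionally on them. The space $\cF$ describes the outcome equation. For instance, linear quantile regression corresponds to $\cF=\{r(\cdot)'b:b\in\R^K\}$ for a vector of regressors $r$, and an exclusion restriction to the functions that do not depend on one covariate.

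Let $G(u,p)=C(u,p)/p$, and let $G^{-1}$ be its inverse in the first argument. The conditional quantile function of participants is
\begin{equation}\label{eq:Q}
Q(\tau|x)=g\left(x,G^{-1}(\tau,\pi(x))\right).
\end{equation}
Some restriction on $\cF$ is unavoidable, as otherwise $Q$ and the independence copula would always explain the data.

I say that the \emph{quantile curves are identified} if every observationally equivalent structure $(\tilde g,\tilde C)$ satisfies $\tilde g(x,u)=g(x,\eta(u))$ for an increasing homeomorphism $\eta$ of $(0,1)$. In that case, the wage that any participant would earn at any other value of the covariates is identified, and only the labels of the ranks may remain unknown. Section~\ref{sec:decom} shows that an instrument does not deliver more.

\begin{lem}\label{lem:equiv}
The structures $(g,C)$ and $(\tilde g,\tilde C)$ are observationally equivalent if and only if $\tilde g(x,u)=g(x,\kappa_u(\pi(x)))$ for all $(x,u)$, where $\kappa_u(p)=G^{-1}(\tilde G(u,p),p)$. The quantile curves are identified if and only if every such $\kappa_u$ is constant on $\cP$. In particular, they are identified if the only continuous functions $\kappa:\cP\to(0,1)$ with
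\begin{equation}\label{eq:kappa}
g\left(\cdot,\kappa(\pi(\cdot))\right)\in\cF
\end{equation}
are the constants.
\end{lem}

Equation~\ref{eq:kappa} does not involve the copula. This is why the sufficient conditions that follow hold for all copulas at once.

\section{Identification}\label{sec:id}

\subsection{A Necessary and Sufficient Condition}

Let $\cF_\pi$ be the set of elements of $\cF$ that are functions of $\pi(x)$ alone. Call $g$ \emph{degenerate} if there is an open interval $I\subseteq(0,1)$ such that $g(\cdot,u)-g(\cdot,u')\in\cF_\pi$ for all $u,u'\in I$. The next condition concerns only the specification and the propensity score.

\begin{con}\label{c:rich}
There is an interval $J\subseteq\cP$, possibly a single point, such that: (i) if $f\in\cF$ vanishes on $\{\pi=p\}$ for some $p\in J$, then $f\in\cF_\pi$; (ii) if $f\in\cF$ vanishes on $\pi^{-1}(J)$, then $f=0$.
\end{con}

For the converse, call a structure \emph{regular} if $\cX$ is compact, $C$ is $C^2$ on $(0,1)^2$ with a positive density, each $g(x,\cdot)$ is $C^2$ with a positive derivative, and $\cF_\pi$ is spanned by finitely many $C^2$ functions of $\pi$.

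\begin{thm}\label{thm:exact}
\emph{(a)} Under Condition~\ref{c:rich}, the quantile curves are identified if $\cF_\pi$ contains only constants, or if $g$ is not degenerate.

\emph{(b)} If the structure is regular, $\cF_\pi$ contains a nonconstant function, and $g$ is degenerate, then the quantile curves are not identified.
\end{thm}

The first alternative in part (a) is the quantile counterpart of identification through a nonlinear first stage. The second covers the designs in which that argument fails. In the next two corollaries $\Lambda$ is continuous and strictly increasing, and it need not be known. The first regressor is always the constant, and $e_1=(1,0,\dots,0)'$.

\begin{cor}\label{cor:linear}
Let $\cF=\{r(\cdot)'b:b\in\R^K\}$, $g(x,u)=r(x)'\beta(u)$ and $\pi(x)=\Lambda(r(x)'\gamma)$. Suppose that $\{r(x):x\in\cX,\ r(x)'\gamma=s\}$ spans a space of dimension $K-1$ for every $s$ in an open interval. The quantile curves are identified if there is no open interval $I$ with
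\[
\beta(u)-\beta(u')\in\spn\{e_1,\gamma\}\quad\text{for all }u,u'\in I.
\]
For regular structures this condition is also necessary.
\end{cor}

When $r(x)=(1,x')'$, the spanning requirement holds if $\cX$ has an interior point. It also holds with dummies and one continuous covariate, if the ranges of the index in the different cells share an open interval. As an example, the location-scale model $Y^*=r(X)'\beta+r(X)'\sigma\,\epsilon$ has identified curves whenever $\sigma\notin\spn\{e_1,\gamma\}$. The model of \citet{HH20} is the case $\sigma=e_1$.

The conclusion does not depend on linearity.

\begin{cor}\label{cor:additive}
Let $\cX$ be a product of $m\geq3$ compact intervals, and let $\cF$ consist of all continuous functions $\sum_jf_j(x_j)$. Let $\pi(x)=\Lambda(\sum_j\phi_j(x_j))$ with each $\phi_j$ continuous and strictly monotone. Suppose that the range of each $\phi_j$ is shorter than the sum of the ranges of the others. Then $\cF_\pi=\spn\{1,\sum_j\phi_j\}$, and the quantile curves are identified if $g$ is not degenerate. For regular structures this condition is also necessary.
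\end{cor}

\subsection{Generic Identification}

Much weaker restrictions on $g$ are enough. To see why, suppose only that two covariates do not interact, so that $\partial_1\partial_2g=0$. By Equation~\ref{eq:Q}, $g(x,u)=Q(T(\pi(x))|x)$ with $T=G(u,\cdot)$. Differentiating in $x_1$ and $x_2$, with subscripts for derivatives,
\[
Q_{12}+T'\,(Q_{1\tau}\pi_2+Q_{2\tau}\pi_1+Q_\tau\pi_{12})+(T')^2\,Q_{\tau\tau}\pi_1\pi_2+T''\,Q_\tau\pi_1\pi_2=0.
\]
At a given propensity score there are finitely many unknowns, and there is one equation for each point of the level set of $\pi$. An exclusion restriction gives the shorter equation $Q_1+T'Q_\tau\pi_1=0$. This suggests counting equations and unknowns, which is done next for a general $\cF$.

Suppose that $m\geq1$ covariates are continuous and any others are discrete. Fix a collection of \emph{cells}. These are subsets of $\cX$ on which the discrete covariates are constant and the continuous ones range over an open subset of $\R^m$. A function is \emph{smooth} if it is infinitely differentiable on the cells, or on the cells times $(0,1)$ if it also depends on $u$. In this subsection $\pi$ and the elements of $\cF$ are smooth. Given an integer $N$ and a finite set $A$ of points in the cells, let $L_Af$ be the vector of all partial derivatives of $f$ of orders $0,\dots,N$ at the points of $A$.

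\begin{con}\label{c:order}
There are $N\geq1$, functions $f_1,\dots,f_M\in\cF$ and a nondegenerate interval $J\subseteq\cP$ with the following properties, where $\cM=\spn\{\pi^jf_l:0\leq j\leq N,\ 1\leq l\leq M\}$.

(i) For all but countably many $p\in J$ there is a finite set $A\subseteq\{\pi=p\}$ in the cells, including a point at which $\nabla\pi\neq0$, such that
\begin{equation}\label{eq:order}
\dim L_A(\cF+\cM)-\dim L_A\cF\geq N+2.
\end{equation}

(ii) If $f\in\cF$ vanishes on $\pi^{-1}(J)$, then $f=0$.
\end{con}

Inequality~\ref{eq:order} is an order condition. Its left side counts the restrictions that Equation~\ref{eq:kappa} places on the $N+1$ unknowns $\kappa(p),\dots,\kappa^{(N)}(p)$.

\begin{thm}\label{thm:order}
Let Condition~\ref{c:order} hold. Take any smooth $g_0$ with $g_0(\cdot,u)\in\cF$ for all $u$, and define
\[
g_a(x,u)=g_0(x,u)+\sum_{j=0}^N\sum_{l=1}^Ma_{jl}\,u^jf_l(x),\qquad a\in\R^{(N+1)M}.
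\]
There is a set of Lebesgue measure zero such that, for every $a$ outside it for which $g_a$ satisfies Assumption~\ref{a:g} and $\partial_ug_a>0$, and for every copula $C$, the quantile curves of $(g_a,C)$ are identified.
\end{thm}

I refer to this conclusion as \emph{generic identification}. The notion is prevalence with a finite-dimensional probe \citep{HSY}. If $\cX$ is compact and $g_0$ is an SQF with $\partial_ug_0$ bounded away from zero, then every small $a$ gives an SQF, so almost every small perturbation of $g_0$ is identified. Identification is global: it holds against all competing structures, generic or not.

The main application is to a single excluded derivative. For a multi-index $\alpha\neq0$, let $\cP_\alpha$ be the set of values $\pi(x)$ at points of the cells where $\partial_i\pi(x)\neq0$ for some $i$ with $\alpha_i\geq1$.

\begin{thm}\label{thm:deriv}
Let $m\geq2$, and let $\cF$ be the space of all continuous functions on $\cX$ that are smooth and satisfy $\partial^\alpha f=0$.

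\emph{(a)} If $\cP\setminus\cP_\alpha$ is countable, the quantile curves are generically identified. One can take $N=2|\alpha|+1$ and polynomials $f_l$ of degree at most $N$.

\emph{(b)} Suppose that $\cP\setminus\cP_\alpha$ contains an open interval, that $\cX$ is compact, and that $C$ is $C^2$ on $(0,1)^2$ with a positive density. Then the quantile curves are not identified for any smooth $g$.
\end{thm}

The condition on $\cP_\alpha$ plays the role of instrument relevance. With a linear probit and $\cX$ the closure of a connected cell, it says that one of the differentiated covariates has a nonzero coefficient. The case $|\alpha|=1$ is the exclusion restriction. The choices $\partial_1\partial_2$ and $\partial_1^2$ give the models
\[
g(x,u)=g_1(x_{-2},u)+g_2(x_{-1},u)\qquad\text{and}\qquad g(x,u)=g_1(x_{-1},u)+g_2(x_{-1},u)\,x_1,
\]
where $x_{-i}$ omits the $i$th covariate and $g_1,g_2$ are unrestricted smooth functions. The word ``generically'' cannot be dropped when $|\alpha|\geq2$. In that case $\cF$ contains the linear model with constant slopes, which is not identified under a linear probit by Corollary~\ref{cor:linear}.

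For a finite list of regressors, one continuous covariate can be enough.

\begin{cor}\label{cor:finite}
Let $\cF=\{r(\cdot)'b:b\in\R^K\}$. Suppose that the regressors are not collinear on $\pi^{-1}(J)$ for a nondegenerate interval $J\subseteq\cP$. Suppose also that, for all but countably many $p\in J$, the cells contain points $x^1,x^2$ with $\pi(x^i)=p$, $\nabla\pi(x^i)\neq0$ and $r(x^1)\neq r(x^2)$. Then the quantile curves are generically identified, with $N=K$ and $f_l=r_l$.
\end{cor}

This covers a polynomial in age that is fully interacted with dummies in both equations, as long as the propensity scores of the cells share an open interval.

\subsection{A Continuous Endogenous Regressor}

The preceding arguments use only the form of Equation~\ref{eq:Q}, so they also apply to the triangular model of \citet{IN} with a scalar disturbance.

\begin{cor}\label{cor:tri}
Let $Y=g(X,U)$ with $X=(T,W)$. Suppose that $T$ is a continuous and strictly increasing function of $V$ given $W$, and that $(U,V)$ has uniform marginals and is independent of $W$. Put $\pi(X)=F_{T|W}(T|W)=V$. Keep Assumptions~\ref{a:x} and~\ref{a:g}, with $\cP=(0,1)$. Replace Assumption~\ref{a:c} by the requirement that $G(u,v)=\Prob(U\leq u|V=v)$ be continuous and strictly increasing in $u$. Then Theorems~\ref{thm:exact}(a), \ref{thm:order} and~\ref{thm:deriv}(a) continue to hold, and identification of the curves implies point identification of $g$.
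\end{cor}

No component of $W$ is excluded from $g$. If $T$ has a smooth positive conditional density, then $\partial_T\pi>0$, so relevance is automatic for every derivative that involves $T$.

\section{Decompositions}\label{sec:decom}

\subsection{Primitives of the Decompositions}

Let $\bar p=\sup\cP$. Relabel the ranks so that they are uniform among those with $V\leq\bar p$:
\[
\bar g(x,\tau)=g\left(x,G^{-1}(\tau,\bar p)\right),\qquad \bar G(\tau,p)=G\left(G^{-1}(\tau,\bar p),p\right).
\]

\begin{thm}\label{thm:set}
Suppose that the quantile curves are identified.

\emph{(a)} The functions $\bar g$ on $\cX\times(0,1)$ and $\bar G$ on $(0,1)\times\cP$ are point identified. So is the distribution of $Y^*$ given $X=x$ and $V\leq p$, for every $(x,p)\in\cX\times\cP$.

\emph{(b)} A structure $(\tilde g,\tilde C)$ is observationally equivalent to $(g,C)$ if and only if
\begin{equation}\label{eq:set}
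\tilde g(x,H(\tau))=\bar g(x,\tau),\qquad\tilde G(H(\tau),p)=\bar G(\tau,p)\qquad(x\in\cX,\ p\in\cP,\ \tau\in(0,1)),
\end{equation}
where $H(\tau)=\bar p\tau+(1-\bar p)\Psi(\tau)$ for an increasing homeomorphism $\Psi$ of $[0,1]$. Every such $\Psi$ is attained.

\emph{(c)} If $\bar p=1$, then $g$ is point identified. If copulas are required to be real analytic in their second argument on $(0,1)$, then $g$ and $C$ are point identified.
\end{thm}

The data contain only the pairs $(x,\pi(x))$. Part (a) recovers all the pairs in $\cX\times\cP$, which is precisely the information that would be supplied by an instrument moving the propensity score over all of $\cP$ at every $x$. Such an instrument is therefore redundant for identification. What remains unknown is $\Psi$, the distribution of the rank among those who do not participate at any propensity score. By part (b), for $1-\bar p<u<\bar p<1$ the sharp bounds on the SQF are
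\[
\bar g\left(x,\frac{u-1+\bar p}{\bar p}\right)<g(x,u)<\bar g\left(x,\frac u{\bar p}\right).
\]
These are the bounds of \citet{Manski}, with $\pi(x)$ replaced by the highest propensity score in the population. Part (c) uses the extrapolation argument of \citet{AB}, and it covers the Gaussian and Frank copulas.

\subsection{Main Decomposition}

Now let there be two groups, $d=0,1$, with a common $\cX$ and covariate distributions $F^d$. Following \citet{PF}, combine the covariates of group $h$, the SQF of group $j$, the copula of group $k$ and the propensity score of group $l$:
\[
\mu^{hjkl}=\int\omega^{hl}(x)\int_0^1g_j(x,u)\,dG_k(u,\pi_l(x))\,dF^h(x).
\]
The weight is $\omega^{hl}=\pi_l$ for the entire population and $\omega^{hl}=\pi_l/\int\pi_l\,dF^h$ for participants. The gap in means is
\[
\underbrace{\mu^{1111}-\mu^{0111}}_{\text{endowments}}+\underbrace{\mu^{0111}-\mu^{0011}}_{\text{coefficients}}+\underbrace{\mu^{0011}-\mu^{0001}}_{\text{selection}}+\underbrace{\mu^{0001}-\mu^{0000}}_{\text{participation}}.
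\]
For a function $\theta:(0,1)\to[0,1]$, define the identified quantity
\[
\mu(\theta)=\int\omega^{01}(x)\int_0^1\bar g_0(x,\theta(\tau))\,d\bar G_1(\tau,\pi_1(x))\,dF^0(x),
\]
where $\bar g_0(x,\cdot)$ is extended to $[0,1]$ by continuity.

\begin{cor}\label{cor:decom}
Suppose that the quantile curves of both groups are identified, that $g_0$ and $g_1$ are bounded, and that $\cP_1\subseteq\cP_0$. Then the endowments component, the participation component, and the sum of the other two are point identified. The identified set of $\mu^{0011}$ is an interval with closure $[\mu(\theta_L),\mu(\theta_U)]$, where
\[
\theta_L(\tau)=\max\left\{0,\frac{\bar p_1\tau-1+\bar p_0}{\bar p_0}\right\},\qquad\theta_U(\tau)=\min\left\{1,\frac{\bar p_1\tau+1-\bar p_1}{\bar p_0}\right\}.
\]
With analytic copulas all four components are point identified, and $\cP_1\subseteq\cP_0$ is not needed.
\end{cor}

Thus, under overlap, the participation component depends on neither an instrument nor a copula family. A copula family is needed only to split the coefficients and selection components more finely than these bounds allow.

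\section{Estimation}\label{sec:est}

Consider the linear model, and write $R=r(X)$. Label each curve by the share of participants who lie below it. That is, let $u_\tau$ solve $\Prob(U\leq u_\tau|S=1)=\tau$, and put $b(\tau)=\beta(u_\tau)$. This parameter is invariant to relabeling, so it is point identified whenever the curves are and the regressors are not collinear. Let $\cT=[\varepsilon,1-\varepsilon]$, and let $F(y|x)$ and $f(y|x)$ be the distribution function and density of $Y$ given $X=x$ and $S=1$.

\begin{assum}\label{a:samp}
$(Y_i,S_i,X_i)$ are iid and $\cX$ is compact. The function $\beta$ has a continuous derivative $\dot\beta$ with $r(x)'\dot\beta(u)>0$, and $r(x)'\beta(\cdot)$ maps $(0,1)$ onto $\R$ for each $x$. The copula is $C^1$ on $(0,1)^2$ with $\partial_uC>0$. For $\tau\in\cT$, $b(\tau)$ lies in the interior of a compact set $\cB$.
\end{assum}
\begin{assum}\label{a:first}
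$\pi(X)=\Lambda(Z'\gamma)$, where $Z$ is a known continuous function of $X$ and $\Lambda:\R\to(0,1)$ is strictly increasing and $C^1$. The estimator $\hat\gamma$ depends only on $(S_i,X_i)_{i\leq n}$, and $\hat\gamma-\gamma=n^{-1}\sum_i\ell(S_i,X_i)+o_P(n^{-1/2})$ with $\E\ell=0$ and $\E|\ell|^2<\infty$.
\end{assum}
\begin{assum}\label{a:cont}
For each $t\in[0,1]^{d_x}$ there are uniformly bounded versions of $v_c(t,s)=\E[\exp(t'X)\,|\,Z'c=s,S=1]$ such that $(c,s)\mapsto v_c(t,s)$ is continuous at $(\gamma,Z'\gamma)$ with probability one.
\end{assum}

Assumption~\ref{a:first} allows $Z=R$ and an unknown link. By dominated convergence, Assumption~\ref{a:cont} holds if some covariate enters the index linearly, with a nonzero coefficient, and has a bounded and almost everywhere continuous density given the others.

The estimator looks for a curve such that the probability of falling below it depends on the covariates only through the propensity score. It is computed as follows.
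\begin{enumerate}
\item Divide the real line into bins $[j\delta_n,(j+1)\delta_n)$, and assign each participant to the bin that contains $Z_i'\hat\gamma$.
\item For $t\in[0,1]^{d_x}$, let $\hat e_i(t)$ be $\exp(t'X_i)$ minus its average over the participants in the same bin. Put $\hat w_i=(1,\hat e_i)$, an element of the Hilbert space $\mathbb H=\R\times L^2([0,1]^{d_x})$.
\item Let $\hat b(\tau)$ minimize $\|m_n(b,\tau)\|$ over $b\in\cB$, where
\[
m_n(b,\tau)=\frac1n\sum_{i=1}^nS_i\left[\ind(Y_i\leq R_i'b)-\tau\right]\hat w_i.
\]
\end{enumerate}
The continuum of exponential weights is borrowed from \citet{Bierens}. It ensures that no identifying information is lost.

\begin{con}\label{c:est}
(i) If $b\in\cB$ and $F(R'b|X)$ is almost surely a function of $\pi(X)$, then $b=\beta(u)$ for some $u$. (ii) If $\tau\in\cT$, $\xi\in\R^K$ and $R'\xi/R'\dot\beta(u_\tau)$ is almost surely a function of $\pi(X)$, then $\xi$ is proportional to $\dot\beta(u_\tau)$.
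\end{con}

Define $e(t)=\exp(t'X)-v_\gamma(t,Z'\gamma)$, $w=(1,e)$ and $\lambda_\tau(s)=G(u_\tau,\Lambda(s))$. Let $\Gamma_\tau:\R^K\to\mathbb H$ be given by $\Gamma_\tau\xi=\E[Sf(R'b(\tau)|X)\,R'\xi\,w]$, with adjoint $\Gamma_\tau^*$, and let
\[
\psi(\tau)=S\left[\ind(Y\leq R'b(\tau))-\lambda_\tau(Z'\gamma)\right]w+\Big(S[\lambda_\tau(Z'\gamma)-\tau],\ -\E[S\dot\lambda_\tau(Z'\gamma)\,e\,Z']\,\ell(S,X)\Big).
\]

\begin{thm}\label{thm:asym}
Let Assumptions~\ref{a:samp}--\ref{a:cont} and Condition~\ref{c:est} hold, with $n\delta_n\to\infty$ and $n\delta_n^2\to0$. Then, uniformly in $\tau\in\cT$,
\[
\sqrt n\left(\hat b(\tau)-b(\tau)\right)=-(\Gamma_\tau^*\Gamma_\tau)^{-1}\Gamma_\tau^*\,\frac1{\sqrt n}\sum_{i=1}^n\psi_i(\tau)+o_P(1).
\]
This process converges weakly in $\ell^\infty(\cT)^K$ to a centered Gaussian process with continuous paths.
\end{thm}

The next result verifies Condition~\ref{c:est} when the two equations have identical regressors.

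\begin{cor}\label{cor:est}
Let Assumptions~\ref{a:samp} and~\ref{a:first} hold with $Z=R$. Suppose that $R'\gamma$ has no atoms and that, for $s$ in a set of positive probability, the support of $R$ given $R'\gamma=s$ spans a space of dimension $K-1$. If $\dot\beta(u)\notin\spn\{e_1,\gamma\}$ for all $u$, then Condition~\ref{c:est} holds.
\end{cor}

In particular, a doubtful instrument can be included in $R$, and its effect on wages estimated at the parametric rate.

\section{Conclusion}\label{sec:conc}

The need for an instrument in selection models is tied to the assumption of constant effects. When effects vary across ranks and the copula is common across covariates, linearity, additivity or the absence of a single interaction can identify as much as an ideal instrument. I have given the exact condition for linear and additive single-index models, an order condition for generic identification in general, the resulting sharp decomposition, and a $\sqrt n$-consistent estimator for the linear model.

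The results have limits. They rest on the homogeneity of the copula in the covariates used for identification. The estimation theory covers the curves of the linear model, and not the nonparametric models or the bounds. Finally, precision depends on how far the SQF is from being degenerate, and I have not measured this in wage data.

\appendix

\section{Mathematical Proofs}

\subsection{Proof of Lemma~\ref{lem:equiv}}

By Assumption~\ref{a:c}, $G$ is continuous and $G(\cdot,p)$ is an increasing homeomorphism of $[0,1]$. Hence $G^{-1}$ is continuous, and so is the right side of Equation~\ref{eq:Q}. Two structures are observationally equivalent exactly when these functions agree at almost every $x$. By Assumption~\ref{a:x}, they then agree at every $x$. Substituting $\tau=\tilde G(u,\pi(x))$ gives the first claim.

If each $\kappa_u$ is constant, its value $\eta(u)=G^{-1}(\tilde G(u,p),p)$ defines an increasing homeomorphism, and
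\begin{equation}\label{eq:eta}
\tilde g(x,u)=g(x,\eta(u)),\qquad\tilde G(u,p)=G(\eta(u),p)\quad(p\in\cP).
\end{equation}
Conversely, $\tilde g(\cdot,u)=g(\cdot,\eta(u))$ forces $\kappa_u\equiv\eta(u)$, because $g$ is strictly increasing in $u$. The last claim follows since $\kappa_u$ is continuous and $\tilde g(\cdot,u)\in\cF$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

(a) Let $\kappa$ be continuous with $f=g(\cdot,\kappa\circ\pi)\in\cF$. For $p\in J$, the function $f-g(\cdot,\kappa(p))$ lies in $\cF$ and vanishes on $\{\pi=p\}$, so it belongs to $\cF_\pi$. If $\cF_\pi$ contains only constants, this function is zero. In any case, subtracting gives
\[
g(\cdot,\kappa(p))-g(\cdot,\kappa(p'))\in\cF_\pi\qquad(p,p'\in J).
\]
If $g$ is not degenerate, the interval $\kappa(J)$ must be a single point $u_0$. Then $f-g(\cdot,u_0)$ vanishes on $\pi^{-1}(J)$ and is therefore zero. Under either alternative $f=g(\cdot,u_0)$ for some $u_0$, so $\kappa\equiv u_0$ on $\cP$. Lemma~\ref{lem:equiv} applies.

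(b) Choose a nondegenerate compact interval $I$ on which $g$ is degenerate, and fix $u_0\in I$. For $u\in I$ write
\[
g(x,u)=g(x,u_0)+a(\pi(x),u),\qquad a(p,u)=\sum_ia_i(u)\varphi_i(p),
\]
where the $\varphi_i\circ\pi$ form a basis of $\cF_\pi$. Each $a_i$ is a linear combination of finitely many functions $u\mapsto g(x,u)-g(x,u_0)$. Thus $a$ is $C^2$, with $\partial_ua>0$ on the compact set $\cP\times I$.

Take a nonconstant $\varphi\circ\pi\in\cF_\pi$. After subtracting a constant, $\varphi$ vanishes at some point of $\cP$. Let $\chi\neq0$ be smooth with support in the interior of $I$. For small $\epsilon$ and $(u,p)\in I\times\cP$, the equation
\[
a(p,\kappa)=a(p,u)+\epsilon\chi(u)\varphi(p)
\]
has a unique solution $\kappa^\epsilon(u,p)\in I$. Set $\kappa^\epsilon(u,p)=u$ for $u\notin I$. By the implicit function theorem, $\kappa^\epsilon$ is $C^2$ and tends to $u$ in the $C^2$ norm as $\epsilon\to0$. Moreover, $g(\cdot,\kappa^\epsilon(u,\pi))=g(\cdot,u)+\epsilon\chi(u)\,\varphi\circ\pi\in\cF$. Lemma~\ref{lem:perturb} gives an equivalent structure with $\kappa_u=\kappa^\epsilon(u,\cdot)$. If $\epsilon\chi(u)\neq0$, this function equals $u$ exactly where $\varphi$ vanishes, so it is not constant. \qed

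\subsection{Proof of Corollaries~\ref{cor:linear} and~\ref{cor:additive}}

In the linear model, $\gamma$ is not proportional to $e_1$ because $\pi$ is not constant. For $s$ in the given interval, the regressors on $\{r'\gamma=s\}$ span the hyperplane orthogonal to $\gamma-se_1$. So if $r'b$ vanishes on this set, $b$ is proportional to $\gamma-se_1$. This proves Condition~\ref{c:rich}(i) and shows that $\cF_\pi=\spn\{1,r'\gamma\}$. If $r'b$ vanishes on two such sets, then $b=0$. This proves Condition~\ref{c:rich}(ii) and shows that the regressors are not collinear. Now apply Theorem~\ref{thm:exact}.

In the additive model, change variables so that $\phi_j(x_j)=x_j\in[0,\ell_j]$. The interval $(\max_j\ell_j,\ \sum_j\ell_j-\max_j\ell_j)$ is nonempty by assumption. For $s$ in it, let $\Sigma_s$ be the set of interior points of $\cX$ with $\sum_jx_j=s$. This set is convex, and its projection on the $j$th axis is all of $(0,\ell_j)$.

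Let $f=\sum_jf_j$ be constant on $\Sigma_s$, fix $x\in\Sigma_s$, and put $\Delta_j(a)=f_j(x_j+a)-f_j(x_j)$. For distinct $i,j,l$ and small $a,a'$,
\[
\Delta_i(a)+\Delta_j(a')+\Delta_l(-a-a')=0.
\]
Setting $a'=0$ and then $a=0$ shows that $\Delta_i(a)=\Delta_j(a)=-\Delta_l(-a)$. Hence $\Delta_i(a)+\Delta_i(a')=\Delta_i(a+a')$. By continuity, all the $f_j$ are affine near $x_j$ with a common slope. This slope is locally constant on $\Sigma_s$, and hence constant. Therefore $f$ is an affine function of $\sum_jx_j$ on all of $\cX$. Such a function vanishes on two level sets only if it is zero. Condition~\ref{c:rich} and the formula for $\cF_\pi$ follow. \qed

\subsection{Proof of Theorem~\ref{thm:order}}

Let $J_0$ be the set of $p\in J$ at which Condition~\ref{c:order}(i) holds, and let $D=(N+1)M$.

\emph{Step 1: one propensity score.} Fix $p\in J_0$ and its set $A$. Let $\mathbb W$ be the orthogonal complement of $L_A\cF$ in $L_A(\cF+\cM)$, and let $\Pi$ be the orthogonal projection onto $\mathbb W$. Then $\Pi L_A\cF=\{0\}$, $\Pi L_A\cM=\mathbb W$ and $\dim\mathbb W\geq N+2$. For $\zeta$ in the open set
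\[
\Omega=\{(\zeta_0,\dots,\zeta_N)\in\R^{N+1}:0<\zeta_0<1,\ \zeta_1\neq0\},
\]
put $k_\zeta(s)=\sum_{j=0}^N\zeta_j(s-p)^j/j!$ and
\[
\Phi(a,\zeta)=\Pi L_A\left[g_a(\cdot,k_\zeta\circ\pi)\right].
\]
The function in brackets is defined near $A$, and $\Phi:\R^D\times\Omega\to\mathbb W$ is infinitely differentiable. It is affine in $a$, with linear part
\[
a\mapsto\Pi L_A\Big[\sum_{j,l}a_{jl}\,(k_\zeta\circ\pi)^jf_l\Big].
\]
By the chain rule, $L_A[(\varphi\circ\pi)f_l]$ depends on $\varphi$ only through its Taylor polynomial of degree $N$ at $p$. Since $\zeta_1\neq0$,
\[
(k_\zeta(s)-\zeta_0)^j=\zeta_1^j(s-p)^j+O(|s-p|^{j+1}).
\]
Thus the Taylor polynomials of $1,k_\zeta,\dots,k_\zeta^N$ span all polynomials of degree at most $N$. The linear part of $\Phi$ therefore has range $\Pi L_A\cM=\mathbb W$ for every $\zeta\in\Omega$.

It follows that $\Phi$ is a submersion. Its zero set is empty or a manifold of dimension $D+N+1-\dim\mathbb W\leq D-1$. The projection of this manifold on $\R^D$, denoted by $E_p$, has Lebesgue measure zero.

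\emph{Step 2: the exceptional set.} Choose a countable set $J_1\subseteq J_0$ that is dense in $J$, and let $E=\bigcup_{p\in J_1}E_p$. This null set does not depend on the copula. Let $a\notin E$ be as in the theorem, and let $\kappa$ be continuous with $f=g_a(\cdot,\kappa\circ\pi)\in\cF$.

Because $f$ is smooth and $\partial_ug_a>0$, the implicit function theorem shows that $\kappa\circ\pi$ is smooth. For $p\in J_0$ the level set contains a point with $\nabla\pi\neq0$. Through that point passes a smooth path $x(s)$ with $\pi(x(s))=s$, so $\kappa$ is infinitely differentiable on an open interval $I_p$ around $p$.

Suppose that $\kappa'(p)\neq0$ for some $p\in J_1$. Then $\zeta=(\kappa(p),\dots,\kappa^{(N)}(p))$ belongs to $\Omega$, and by the chain rule $\Phi(a,\zeta)=\Pi L_Af=0$. This contradicts $a\notin E_p$. Hence $\kappa'=0$ on $J_1$.

\emph{Step 3: conclusion.} By density, $\kappa$ is constant on $I_p\cap J$ for every $p\in J_0$. Countably many of these intervals cover $J_0$, and $J\setminus J_0$ is countable. So the interval $\kappa(J)$ is countable, which makes it a single point $u_0$. Then $f-g_a(\cdot,u_0)$ vanishes on $\pi^{-1}(J)$, and it is zero by Condition~\ref{c:order}(ii). Thus $\kappa\equiv u_0$ on $\cP$, and Lemma~\ref{lem:equiv} applies. \qed

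\subsection{Proof of Theorem~\ref{thm:deriv}}

(a) Take $J=\cP$, so that Condition~\ref{c:order}(ii) is trivial. Let $N=2|\alpha|+1$, and let the $f_l$ be a basis of the polynomials in the continuous covariates that have degree at most $N$ and belong to $\cF$. For $p\in\cP_\alpha$ choose $x^0$ and $i$ with $\pi(x^0)=p$, $\alpha_i\geq1$ and $\partial_i\pi(x^0)\neq0$. Put $A=\{x^0\}$.

The functions $\pi-p$ and $x_j-x_j^0$, $j\neq i$, are local coordinates at $x^0$. Polynomials that do not involve $x_i$ belong to $\cF$. Hence $\cM$ contains every monomial of degree at most $N$ in these coordinates, and $L_A\cM$ is the space of all possible vectors of derivatives. On the other hand, every $f\in\cF$ satisfies $\partial^{\alpha+\nu}f(x^0)=0$ for all $\nu$ with $|\nu|\leq N-|\alpha|=|\alpha|+1$. Since $m\geq2$, the left side of Inequality~\ref{eq:order} is at least
\[
\binom{|\alpha|+1+m}{m}\geq\frac{(|\alpha|+3)(|\alpha|+2)}2\geq2|\alpha|+3=N+2.
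\]
Theorem~\ref{thm:order} applies.

(b) Let $\varphi\neq0$ be smooth with compact support in an open interval $J'\subseteq\cP\setminus\cP_\alpha$, and let $\chi\neq0$ be smooth with compact support in $(0,1)$. Put $\kappa^\epsilon(u,p)=u+\epsilon\chi(u)\varphi(p)$. On the cells, $\partial_i(\varphi\circ\pi)\equiv0$ for every $i$ with $\alpha_i\geq1$. Therefore
\[
\partial^\alpha\left[g(x,\kappa^\epsilon(u,\pi(x)))\right]=(\partial^\alpha g)(x,\kappa^\epsilon(u,\pi(x)))=0.
\]
Lemma~\ref{lem:perturb} gives an equivalent structure for which some $\kappa_u$ is not constant. \qed

\subsection{Proof of Corollaries~\ref{cor:finite} and~\ref{cor:tri}}

For Corollary~\ref{cor:finite}, take $A=\{x^1,x^2\}$ and $N=K$. Since $\cF$ contains the constants and separates these two points, there is $f\in\cF$ with $f(x^1)=1$ and $f(x^2)=0$. I claim that the $2(N+1)$ functions $(\pi-p)^jf$ and $(\pi-p)^j(1-f)$, $0\leq j\leq N$, have linearly independent images under $L_A$.

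Suppose that a nontrivial combination has image zero. Let $j$ be the lowest power with a nonzero coefficient, and let $c_1,c_2$ be the two coefficients at that power. Along a smooth path through $x^i$ parametrized by $\pi$, the $j$th derivative of the combination at $p$ equals $j!\,c_i$. So $c_1=c_2=0$, a contradiction. Thus $\dim L_A\cM\geq2K+2$, while $\dim L_A\cF\leq K$, and Inequality~\ref{eq:order} holds.

For Corollary~\ref{cor:tri}, $X$ and $(V,W)$ generate the same $\sigma$-field, so $\Prob(U\leq u|X)=G(u,\pi(X))$. Thus Equation~\ref{eq:Q} holds for the conditional quantiles of $Y$. The proofs of Lemma~\ref{lem:equiv} and of the three cited results use nothing else about $G$ than its continuity and strict monotonicity. Finally, integrating $\tilde G(u,v)=G(\eta(u),v)$ over $v\in(0,1)$ gives $u=\eta(u)$. \qed

\subsection{Proof of Theorem~\ref{thm:set}}

Any equivalent structure satisfies Equation~\ref{eq:eta}, which extends to $p=\bar p$ by continuity. Put $H(\tau)=\tilde G^{-1}(\tau,\bar p)$. Then $\eta(H(\tau))=G^{-1}(\tau,\bar p)$, which gives Equation~\ref{eq:set}. In particular, $\bar g$ and $\bar G$ are the same for both structures. The $\tau$-quantile of $Y^*$ given $X=x$ and $V\leq p$ is $\bar g(x,\bar G^{-1}(\tau,p))$, so (a) follows.

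Next, $H(\tau)-\bar p\tau=H(\tau)-\tilde C(H(\tau),\bar p)$ is the probability of $\{U\leq H(\tau),V>\bar p\}$ under $\tilde C$. It is zero if $\bar p=1$. Otherwise it increases continuously and strictly from $0$ to $1-\bar p$. So $H$ has the form stated in (b). Conversely, any structure that satisfies Equation~\ref{eq:set} gives the same function in Equation~\ref{eq:Q}.

To attain a given $\Psi$, draw $(U,V)$ from $C$. Let $T=G(U,\bar p)$ if $V\leq\bar p$, and otherwise draw $T$ independently from $\Psi$. Then $T$ has distribution function $H$. The pair $(H(T),V)$ has uniform marginals and gives positive probability to every open rectangle. Let $\tilde C$ be its distribution function, and put $\tilde g(x,u)=\bar g(x,H^{-1}(u))$. This is a structure that satisfies Equation~\ref{eq:set}, which completes (b).

If $\bar p=1$, then $H$ is the identity. If both copulas are analytic in $p$, the identity $\tilde C(u,p)=C(\eta(u),p)$ extends from the interval $\cP$ to $(0,1)$. Letting $p\to1$ gives $\eta(u)=u$, and then $\tilde C=C$. This proves (c). \qed

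\subsection{Proof of Corollary~\ref{cor:decom}}

If $j=k$, the inner integral in $\mu^{hjkl}$ is the mean of $Y^*$ in group $k$ given $X=x$ and $V\leq\pi_l(x)$. By Theorem~\ref{thm:set}(a), it is identified when $\cP_l\subseteq\cP_k$. This covers $\mu^{1111}$, $\mu^{0111}$, $\mu^{0001}$ and $\mu^{0000}$.

By Theorem~\ref{thm:set}(b), the possible values of $\mu^{0011}$ are $\mu(H_0^{-1}\circ H_1)$, where $H_d(\tau)=\bar p_d\tau+(1-\bar p_d)\Psi_d(\tau)$ and $\Psi_0,\Psi_1$ are free. Since $0\leq\Psi_d\leq1$, we have $\theta_L\leq H_0^{-1}\circ H_1\leq\theta_U$, and $\mu(\cdot)$ is monotone. Now take $\Psi_1(\tau)=\tau^c$ and $\Psi_0(\tau)=\tau^{1/c}$. On $(0,1)$, $H_0^{-1}\circ H_1$ is pointwise continuous in $c$, and it tends to $\theta_L$ as $c\to\infty$ and to $\theta_U$ as $c\to0$. By dominated convergence, every value strictly between the bounds is attained, and both bounds are limits of attained values. The last claim follows from Theorem~\ref{thm:set}(c). \qed

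\subsection{Proof of Theorem~\ref{thm:asym}}

Convergence is understood in outer probability. By Assumption~\ref{a:samp}, $f$ is continuous on $\R\times\cX$, with
\begin{equation}\label{eq:dens}
f(r(x)'\beta(u)|x)=\frac{\partial_uG(u,\pi(x))}{r(x)'\dot\beta(u)}.
\end{equation}
The maps $\tau\mapsto b(\tau)$ and $\tau\mapsto\Gamma_\tau$ are continuous. Define $m(b,\tau)=\E[S(\ind(Y\leq R'b)-\tau)w]$.

\emph{Step 1: identification and rank.} For a bounded function $q(X)$, let $\bar q=\E[q(X)|Z'\gamma,S=1]$. Then
\[
\E[Sq(X)e(t)]=\E[S(q(X)-\bar q)\exp(t'X)].
\]
The right side is the Laplace transform of a compactly supported signed measure. It vanishes for almost every $t\in[0,1]^{d_x}$ if and only if $q(X)$ is almost surely a function of $\pi(X)$.

Take $q=F(R'b|X)$. By Condition~\ref{c:est}(i), the second coordinate of $m(b,\tau)$ is zero only if $b=\beta(u)$ for some $u$. The first coordinate then forces $u=u_\tau$. Conversely, $m(b(\tau),\tau)=0$. Hence $b(\tau)$ is the unique zero in $\cB$.

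Next take $q=f(R'b(\tau)|X)R'\xi$. By Equation~\ref{eq:dens} and Condition~\ref{c:est}(ii), $\Gamma_\tau\xi=0$ implies $\xi=c\dot\beta(u_\tau)$. The first coordinate of $\Gamma_\tau\xi$ is then $c\,\E[S\partial_uG(u_\tau,\pi(X))]$, so $c=0$. By compactness, $\|\Gamma_\tau\xi\|\geq c_0|\xi|$ for some $c_0>0$ and all $\tau\in\cT$.

\emph{Step 2: consistency.} By Lemma~\ref{lem:bins}, replacing $\hat w_i$ with $w_i$ changes $m_n$ by $o_P(1)$ uniformly. The Donsker property shown in the proof of Lemma~\ref{lem:expand} then gives $\sup_{b,\tau}\|m_n-m\|=o_P(1)$. Since $m$ is continuous on the compact set $\cB\times\cT$, Step 1 implies $\sup_\tau|\hat b(\tau)-b(\tau)|=o_P(1)$.

\emph{Step 3: the moment at the true value.} With $\nu_n$ as in Lemma~\ref{lem:expand},
\begin{equation}\label{eq:split}
m_n(b,\tau)=n^{-1/2}\nu_n(b)+\frac1n\sum_iS_i\left[F(R_i'b|X_i)-\tau\right]\hat w_i.
\end{equation}
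At $b=b(\tau)$ we have $F(R_i'b|X_i)=\lambda_\tau(Z_i'\gamma)$. The $\hat e_i$ sum to zero over the participants in each bin. Moreover, $\lambda_\tau(Z_i'\hat\gamma)$ varies by $O_P(\delta_n)=o_P(n^{-1/2})$ within a bin, uniformly in the bin and in $\tau$. Hence the second coordinate of the last term in Equation~\ref{eq:split} equals
\[
\frac1n\sum_iS_i\left[\lambda_\tau(Z_i'\gamma)-\lambda_\tau(Z_i'\hat\gamma)\right]\hat e_i+o_P(n^{-1/2})=-\E[S\dot\lambda_\tau(Z'\gamma)\,e\,Z'](\hat\gamma-\gamma)+o_P(n^{-1/2}).
\]
The equality uses the uniform continuity of $\dot\lambda_\tau(s)$ on compact sets, Lemma~\ref{lem:bins}, and the uniform law of large numbers for bounded functions that are continuous in $\tau$. With Lemma~\ref{lem:expand} and Assumption~\ref{a:first}, this gives
\begin{equation}\label{eq:truth}
m_n(b(\tau),\tau)=\frac1n\sum_i\psi_i(\tau)+o_P(n^{-1/2})
\end{equation}
uniformly in $\tau$.

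The functions $S\lambda_\tau(Z'\gamma)$ are bounded and increasing in $\tau$, so they form a Donsker class. Together with the proof of Lemma~\ref{lem:expand}, this shows that $\{\langle v,\psi(\tau)\rangle:\|v\|\leq1,\ \tau\in\cT\}$ is Donsker. Its elements have mean zero. In particular, $\sup_\tau\|m_n(b(\tau),\tau)\|=O_P(n^{-1/2})$.

\emph{Step 4: linearization.} Let $\tilde b(\tau)\in\cB$ be any uniformly consistent sequence. Apply Lemma~\ref{lem:expand} to the first term of Equation~\ref{eq:split}. Apply the uniform continuity of $f$ on compact sets, Lemma~\ref{lem:bins} and the uniform law of large numbers to the second. Uniformly in $\tau$,
\begin{equation}\label{eq:lin}
m_n(\tilde b(\tau),\tau)=m_n(b(\tau),\tau)+\Gamma_\tau(\tilde b(\tau)-b(\tau))+o_P\left(|\tilde b(\tau)-b(\tau)|+n^{-1/2}\right).
\end{equation}
Since $\|m_n(\hat b(\tau),\tau)\|\leq\|m_n(b(\tau),\tau)\|$, Steps 1 and 3 give $\sup_\tau|\hat b(\tau)-b(\tau)|=O_P(n^{-1/2})$.

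The rest follows the argument of \citet{PP}. Let $l_n(b,\tau)=m_n(b(\tau),\tau)+\Gamma_\tau(b-b(\tau))$. Its norm is minimized at
\[
b^\circ(\tau)=b(\tau)-(\Gamma_\tau^*\Gamma_\tau)^{-1}\Gamma_\tau^*m_n(b(\tau),\tau),
\]
which lies in $\cB$ for all $\tau$ with probability tending to one. Equation~\ref{eq:lin} at $\hat b$ and $b^\circ$, and the definition of $\hat b$, give $\|l_n(\hat b,\tau)\|\leq\|l_n(b^\circ,\tau)\|+o_P(n^{-1/2})$. By orthogonality,
\[
\|\Gamma_\tau(\hat b-b^\circ)\|^2=\|l_n(\hat b,\tau)\|^2-\|l_n(b^\circ,\tau)\|^2=o_P(n^{-1})
\]
uniformly in $\tau$. Equation~\ref{eq:truth} now yields the expansion. Weak convergence follows from the Donsker property in Step 3. The limit has continuous paths because the influence function is mean-square continuous in $\tau$. \qed

\subsection{Proof of Corollary~\ref{cor:est}}

Let $P$ be the projection onto the orthogonal complement of $\spn\{e_1,\gamma\}$. Suppose that $F(R'b|X)$ is almost surely a function of $s=R'\gamma$. It takes values in $(0,1)$, so $R'b=R'\beta(\kappa(s))$ almost surely for some measurable $\kappa$. By the spanning assumption and the absence of atoms,
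\[
b-\beta(\kappa(s))\in\spn\{\gamma-se_1\}
\]
for uncountably many $s$. For these $s$, $P\beta(\kappa(s))=Pb$. Since $P\dot\beta$ never vanishes, the solutions of $P\beta(u)=Pb$ are isolated, and hence countable. Thus $\kappa(s)=\kappa(s')=u$ for some $s\neq s'$. The vector $b-\beta(u)$ lies on two distinct lines through the origin, so it is zero. This proves (i).

For (ii), suppose that $R'\xi=c(s)R'\dot\beta(u_\tau)$ almost surely. In the same way, $\xi-c(s)\dot\beta(u_\tau)\in\spn\{\gamma-se_1\}$ for uncountably many $s$. Applying $P$ shows that $c(s)$ takes the same value $c$ at all of them. Two of these values of $s$ then give $\xi=c\dot\beta(u_\tau)$. \qed

\section{Auxiliary Lemmas}

\subsection{Perturbation of the Copula}

\begin{lem}\label{lem:perturb}
Let $\cP=[p_0,p_1]\subset(0,1)$, and let $C$ be $C^2$ on $(0,1)^2$ with a positive density. Let $\kappa^\epsilon:(0,1)\times\cP\to(0,1)$ be $C^2$, equal to $u$ for $u$ outside a fixed compact set $I\subset(0,1)$, and convergent to $u$ in the $C^2$ norm as $\epsilon\to0$. Suppose that $\tilde g(x,u)=g(x,\kappa^\epsilon(u,\pi(x)))$ belongs to $\cF$ for each $u$. Then, for small $\epsilon$, there is $\tilde C$ such that $(\tilde g,\tilde C)$ is an observationally equivalent structure with $\kappa_u=\kappa^\epsilon(u,\cdot)$.
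\end{lem}

\begin{proof}
For small $\epsilon$ we have $\partial_u\kappa^\epsilon>0$, so $\tilde g$ satisfies Assumption~\ref{a:g}. Put $\tilde C(u,p)=C(\kappa^\epsilon(u,p),p)$ for $p\in\cP$. Extend it linearly in $p$ on $[0,p_0]$ and on $[p_1,1]$, so that $\tilde C(u,0)=0$ and $\tilde C(u,1)=u$. This function satisfies the boundary conditions of a copula. Its densities on the three strips are
\[
\frac{\partial_u\tilde C(u,p_0)}{p_0},\qquad\partial_u\partial_p\tilde C(u,p),\qquad\frac{1-\partial_u\tilde C(u,p_1)}{1-p_1}.
\]
At $\epsilon=0$ they are continuous and positive, because $\partial_uC(u,\cdot)$ is strictly increasing with values in $[0,1]$. They do not depend on $\epsilon$ for $u\notin I$, and they converge uniformly for $u\in I$. So they remain positive for small $\epsilon$. Equivalence follows from Lemma~\ref{lem:equiv}.
\end{proof}

\subsection{Averages within Bins}

\begin{lem}\label{lem:bins}
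Under the conditions of Theorem~\ref{thm:asym}, $n^{-1}\sum_iS_i\|\hat w_i-w_i\|^2=o_P(1)$.
\end{lem}

\begin{proof}
All the terms are bounded. By dominated convergence in $t$, it suffices to show that $n^{-1}\sum_iS_i|\hat e_i(t)-e_i(t)|=o_P(1)$ for each fixed $t$.

For $|c-\gamma|\leq1$, let $A_j(c)$ be the event that $Z'c$ lies in the $j$th bin. At most $B_n=O(1/\delta_n)$ bins are involved. Let $\hat v_j(c)$ and $\bar v_j(c)$ be the sample and population means of $\exp(t'X)$ among participants in $A_j(c)$. If this event has probability zero, take $\bar v_j(c)$ to be any value of $v_c(t,\cdot)$ in the bin. Write $\Prob_n$ for the empirical measure. Then
\begin{equation}\label{eq:bins}
\sum_j\Prob_n[S\ind_{A_j}]\,|\hat v_j-\bar v_j|=\sum_j\left|(\Prob_n-\Prob)[S\exp(t'X)\ind_{A_j}]-\bar v_j\,(\Prob_n-\Prob)[S\ind_{A_j}]\right|.
\end{equation}

For a bounded $q$, the sum $\sum_j|(\Prob_n-\Prob)[q\ind_{A_j(c)}]|$ is the maximum of $(\Prob_n-\Prob)[q\sum_j\sigma_j\ind_{A_j(c)}]$ over signs $\sigma_j$. I bound it by a counting argument, as in \citet{LN}. The partition of the sample is determined by the position of $c$ relative to $O(nB_n)$ hyperplanes, so there are $O((nB_n)^{\dim Z})$ possible partitions. Each has at most $2^{B_n}$ sign patterns. Symmetrization and the maximal inequality for a finite class show that the supremum over $c$ has expectation $O(\sqrt{(B_n+\log n)/n})=o(1)$. So the quantity in Equation~\ref{eq:bins} is $o_P(1)$ uniformly in $c$, and in particular at $c=\hat\gamma$.

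Let $\omega_\rho(s)$ be the oscillation of $v_c(t,s')$ over $|c-\gamma|<\rho$ and $|s'-s|<\rho$. This function is lower semicontinuous, and hence measurable. Each $\bar v_j(c)$ is an average of $v_c(t,\cdot)$ over the $j$th bin. Therefore, for fixed $\rho$ and with probability tending to one, every participant $i$, with bin $j(i)$, satisfies
\[
|\bar v_{j(i)}(\hat\gamma)-v_\gamma(t,Z_i'\gamma)|\leq\omega_\rho(Z_i'\gamma).
\]
The sample mean of $S_i\omega_\rho(Z_i'\gamma)$ converges to its expectation, which tends to zero with $\rho$ by Assumption~\ref{a:cont}. The triangle inequality completes the proof.
\end{proof}

\subsection{Stochastic Expansion}

\begin{lem}\label{lem:expand}
Let $\nu_n(b)=n^{-1/2}\sum_iS_i[\ind(Y_i\leq R_i'b)-F(R_i'b|X_i)]\hat w_i$, and define $\nu_n^0$ in the same way with $w_i$. Under the conditions of Theorem~\ref{thm:asym}, $\sup_{b\in\cB}\|\nu_n(b)-\nu_n^0(b)\|=o_P(1)$ and $\sup_{b\in\cB}\|\nu^0_n(b)\|=O_P(1)$. Moreover, $\sup_{|b-b'|\leq\rho_n}\|\nu_n^0(b)-\nu_n^0(b')\|=o_P(1)$ whenever $\rho_n\to0$.
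\end{lem}

\begin{proof}
Condition on $\mathcal D_n=(S_i,X_i)_{i\leq n}$. The numbers $a_i(t)=S_i(\hat e_i(t)-e_i(t))$ are then fixed, and the outcomes are independent. Half-spaces form a VC class. Hence, as $b$ varies, the vectors $(a_i(t)\ind(Y_i\leq R_i'b))_{i\leq n}$ can be covered by $c_1\epsilon^{-c_2}$ balls of radius $\epsilon|a(t)|$, where $c_1$ and $c_2$ depend only on $K$ \citep[Theorem 2.6.4]{VW}. Symmetrization and chaining give
\[
\E\Big[\sup_b\Big|n^{-1/2}\sum_ia_i(t)\left[\ind(Y_i\leq R_i'b)-F(R_i'b|X_i)\right]\Big|^2\,\Big|\,\mathcal D_n\Big]\leq\frac{c_3}n\sum_ia_i(t)^2.
\]
Integrating over $t$ and using Lemma~\ref{lem:bins} proves the first claim.

Since $w$ is bounded, the central limit theorem in Hilbert space shows that $\{\langle v,w\rangle:\|v\|\leq1\}$ is Donsker. The indicators $\ind(Y\leq R'b)$ form a VC class, and the functions $F(R'b|X)$ are Lipschitz in $b\in\cB$. Sums and products of uniformly bounded Donsker classes are Donsker \citep[Section 2.10]{VW}. So the class
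\[
\left\{S[\ind(Y\leq R'b)-F(R'b|X)]\langle v,w\rangle:b\in\cB,\ \|v\|\leq1\right\}
\]
is Donsker. Its elements have mean zero, and they are uniformly mean-square continuous in $b$ because $f$ is bounded on compact sets. Taking the supremum over $v$, the last two claims are the tightness and the asymptotic equicontinuity of its empirical process.
\end{proof}

\end{document}
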